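\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\uz}{\underline z}
\newcommand{\e}{\varepsilon}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\square$\medskip}

\begin{document}
\title{\bf Multiple integrals of symbols with linear constraints:\\
meromorphic continuation by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of Paycha's theorem that multiple integrals of
holomorphic families of radial classical symbols with linear constraints
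extend meromorphically, with poles on hyperplanes given by partial sums of the
orders. The proof consists of one integration by parts and an induction on a
sum of squares. It needs neither Schwinger parameters nor sectors, and it
applies to all classical symbols, radial or not.

\section*{Introduction}
A regularised Feynman diagram with $L$ loops, $I$ internal lines and no
external momenta leads to an integral
\begin{equation}\label{eq:F}
F_\sigma(\uz)=\int_{\R^{nL}}\ \prod_{i=1}^I\sigma_i(z_i)
\Big(\sum_{l=1}^L b_{il}\,\xi_l\Big)\,d\xi_1\cdots d\xi_L,
\qquad \uz=(z_1,\dots,z_I).
\end{equation}
Here $B=(b_{il})$ is a real $I\times L$ matrix of rank $L$, and $\sigma_i(z)$
is a holomorphic family of classical symbols on $\R^n$ of order
$\alpha_i(z)=a_i-qz$, with $q>0$. The integral converges when all the
$\re z_i$ are large. The main theorem of \cite{P} (Theorem 4, in Section 7)
says that for radial symbols it extends meromorphically to $\C^I$, with poles
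only where a partial sum of the orders is an integer above a certain bound.
The renormalised integrals of \cite{P} are built on this result. We prove it
here in an elementary way and without assuming the symbols to be radial, which
answers the first question in the introduction of \cite{P} as far as
meromorphicity is concerned.

The idea can be seen on the two-loop integrand
$\sigma_1(\xi_1)\,\sigma_2(\xi_1+\xi_2)\,\sigma_3(\xi_2)$. Integrating by parts
along the dilations of $(\xi_1,\xi_2)$ expresses
$(\alpha_1+\alpha_2+\alpha_3+2n)F_\sigma$ through integrals in which one of the
orders has dropped by one. Repeating this is not enough, since the drop may
always fall on the same factor, say the third. Once the third order lies well
below the others, we dilate $\xi_1$ alone. This produces a new kind of term,
in which the second order drops and the third one rises. Such an exchange is
still progress, because it brings the orders closer together. A sum of squares
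measures both kinds of progress, and after finitely many steps every order is
so low that convergence is obvious.

\medskip
Let us compare this with earlier work. The proof in \cite{P} reduces first to
step matrices, and then, through asymptotic expansions, to powers of
$1+|\xi|^2$. For these it follows Speer \cite{Sp}: it introduces Schwinger
parameters, performs a Gaussian integration, divides the parameter space into
$I!$ sectors, shows that a rescaled determinant has no zero on each of them,
and integrates by parts in the sector variables. Dang and Zhang \cite{DZ} use
heat kernels, sectors and blow-ups for the analogous problem on manifolds.
Sectors can be avoided by integrating by parts in the parameters, as in
Nilsson and Passare \cite{NP}, Berkesch, Forsg\aa rd and Passare \cite{BFP},
and Panzer \cite{Pa} (see also \cite{MPS}, and \cite{Lo} for Shintani zeta
functions). That method starts from a parametric representation by powers of
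polynomials, and it relies on a convergence criterion in terms of Newton
polytopes or power counting. The proof below uses none of these tools. Its
only convergence criterion is the integrability on $\R^n$ of a symbol of order
less than $-n$.

The closest earlier idea is the ``partial $p$'' operation of 't~Hooft and
Veltman \cite{HV}, who continued Feynman integrals in the dimension by
integrating by parts in the loop momenta, and worked out the case of two
loops. Our identity in Step~1 is one of theirs, and of those of Chetyrkin and
Tkachov \cite{CT}, written for general symbols. Continuation by means of shift
relations is also the principle of Bernstein's method \cite{Be}, and the
decrease of a convex function under equalising transfers is classical
\cite{HLP}. What we add is the rule in Step~2 that selects the identity to be
used and makes the recursion terminate for every matrix $B$. We have not found
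this rule in the literature.

\medskip
Part 1 fixes the definitions and records two standard lemmas. In Part 2,
Section~3 states and proves the theorem, and Section~4 shows, as a complement,
that the poles are simple. The Appendix matches our hypotheses with the
wording of \cite{P}.

\section*{Table of contents}
{\bf Part 1: Symbols and linear constraints}\\
1. Holomorphic families of classical symbols\\
2. Convergent integrals with linear constraints\\[1mm]
{\bf Part 2: Meromorphic continuation of integrals with linear constraints}\\
3. Existence of the meromorphic extension\\
4. Multiplicity of the poles

\section*{Part 1: Symbols and linear constraints}

\section{Holomorphic families of classical symbols}
We use the usual notion of a holomorphic family (see e.g.\ \cite{PS}), and we
write $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$ and $\N_0=\{0,1,2,\dots\}$.

\begin{defn}\label{def:family}
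Let $\alpha(z)=a-qz$ with $a\in\C$. The space $\Hh(\alpha)$ of holomorphic
families of classical symbols of order $\alpha$ consists of the smooth
functions $\sigma(z)(\eta)$ on $\C\times\R^n$, holomorphic in $z$, with the
following property. There are smooth functions $h_m(z)(\eta)$, $m\in\N_0$, on
$\C\times(\R^n\setminus\{0\})$, holomorphic in $z$ and positively homogeneous
of degree $\alpha(z)-m$ in $\eta$, such that for every $M\in\N_0$ and every
multiindex $\gamma$
\begin{equation}\label{eq:symbol}
\Big|\partial_\eta^\gamma\Big(\sigma(z)-\sum_{m<M}h_m(z)\Big)(\eta)\Big|
\leq C\,|\eta|^{\re\alpha(z)-M-|\gamma|}\qquad\text{for }|\eta|\geq1,
\end{equation}
with $C$ locally uniform in $z$. We allow $h_0$ to vanish.
\end{defn}

In particular, locally uniformly in $z$,
\begin{equation}\label{eq:bound}
|\sigma(z)(\eta)|\leq C\,\langle\eta\rangle^{\re\alpha(z)}
\qquad\text{for all }\eta\in\R^n.
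\end{equation}
Apart from this bound, the following lemma is all that we need to know about
symbols.

\begin{lem}\label{lem:operations}
If $\sigma\in\Hh(\alpha)$ and $1\leq\mu\leq n$, then
$$\eta_\mu\,\sigma\in\Hh(\alpha+1),\qquad
\partial_\mu\sigma\in\Hh(\alpha-1),\qquad
(\alpha-\eta\cdot\nabla)\,\sigma\in\Hh(\alpha-1).$$
\end{lem}
\begin{pf}
Apply each operator to the homogeneous terms and to the remainder in
(\ref{eq:symbol}). For the last one, Euler's relation gives
$(\alpha-\eta\cdot\nabla)h_m=m\,h_m$, so that the leading term disappears.
\end{pf}

\section{Convergent integrals with linear constraints}
From now on we fix a real $I\times L$ matrix $B$ of rank $L$, with rows
$b_1,\dots,b_I$, and orders $\alpha_i(z)=a_i-qz$ with $a_i\in\C$ and $q>0$. We
regard $\xi\in\R^{nL}$ as the $L\times n$ matrix with rows
$\xi_1,\dots,\xi_L$, so that $b_i\xi=\sum_l b_{il}\,\xi_l\in\R^n$.

\begin{defn}
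Let $k\in\N_0^I$. An $I$-tuple $\rho=(\rho_1,\dots,\rho_I)$ is of {\rm type}
$k$ if $\rho_i\in\Hh(\alpha_i-k_i)$ for all $i$. As in (\ref{eq:F}), we write
$F_\rho(\uz)$ for the integral over $\R^{nL}$ of
$f_\rho=\prod_i\rho_i(z_i)(b_i\xi)$.
\end{defn}

For $N\in\N_0$ we introduce the convex domain
$$D_N=\{\uz\in\C^I:\ \re\alpha_i(z_i)<N-n\ \text{ for all }i\}.$$
These domains increase and exhaust $\C^I$. The first one,
$D_0=\{\re z_i>(\re a_i+n)/q\text{ for all }i\}$, is the domain $D$ of
\cite{P}.

\begin{lem}\label{lem:convergence}
If $\rho$ is of type $k$ and $k_i\geq N$ for all $i$, then $F_\rho$ converges
absolutely and is holomorphic on $D_N$.
\end{lem}
\begin{pf}
On a compact subset of $D_N$, (\ref{eq:bound}) gives
$|\rho_i(z_i)(\eta)|\leq C\langle\eta\rangle^{-n-\e}$ for some $\e>0$. Let $J$
index $L$ independent rows of $B$. Then
$|f_\rho|\leq C^I\prod_{i\in J}\langle b_i\xi\rangle^{-n-\e}$. This majorant is
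integrable, because the $b_i\xi$ with $i\in J$ are linear coordinates on
$\R^{nL}$. Since $f_\rho$ is holomorphic in $\uz$, so is its integral.
\end{pf}

\section*{Part 2: Meromorphic continuation of integrals with linear
constraints}

\section{Existence of the meromorphic extension}
For a non empty subset $S\subset\{1,\dots,I\}$ we set
$$d(S)=L-\operatorname{rank}\,(b_j)_{j\notin S},\qquad
\Lambda_S(\uz)=\sum_{i\in S}\alpha_i(z_i)+n\,d(S).$$
Removing a row lowers the rank by at most one, so $0\leq d(S)\leq|S|$.

\begin{thm}\label{thm:main}
Let $\sigma_i\in\Hh(\alpha_i)$ for $i=1,\dots,I$. The integral $F_\sigma$
converges and is holomorphic on $D_0$, and it extends to a meromorphic function
on $\C^I$. Its poles lie on the hyperplanes $\Lambda_S=r$, that is
$$\sum_{i\in S}z_i=\frac{\sum_{i\in S}a_i+n\,d(S)-r}{q},\qquad
\emptyset\neq S\subset\{1,\dots,I\},\quad r\in\N_0.$$
\end{thm}

\begin{rk}
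For radial symbols this gives Theorem 4 of \cite{P}, where the poles are
placed on the hyperplanes
$$z_{\tau(1)}+\dots+z_{\tau(i)}\in
\frac{a_{\tau(1)}+\dots+a_{\tau(i)}-\lambda_{\tau,i}-\N_0}{q}$$
for permutations $\tau$ and some integers $\lambda_{\tau,i}\in[-ni,0[$
depending on $B$. Indeed, one may take $\lambda_{\tau,i}=-n\max(d(S),1)$ with
$S=\{\tau(1),\dots,\tau(i)\}$.
\end{rk}

\begin{ex}
For the two-loop integrand of the Introduction, $d(S)=|S|-1$. The possible
poles are given by $\alpha_1+\alpha_2+\alpha_3\in-2n+\N_0$, by
$\alpha_i+\alpha_j\in-n+\N_0$ for $i\neq j$, and by $\alpha_i\in\N_0$.
\end{ex}

The proof has two steps. We write $e_1,\dots,e_I$ for the standard basis of
$\Z^I$ and $k_S=\sum_{i\in S}k_i$.

\subsection*{Step 1: An integration by parts}
\begin{prop}\label{prop:ibp}
Let $S\neq\emptyset$ and let $\rho$ be of type $k$, with $k_j\geq1$ for
$j\notin S$. On $D_0$, the function $(\Lambda_S-k_S)\,F_\rho$ is a finite linear
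combination, with constant coefficients, of integrals $F_{\rho'}$ in which
$\rho'$ has one of the types
$$k+e_i\quad(i\in S)\qquad\text{or}\qquad
k+e_i-e_j\quad(i\in S,\ j\notin S).$$
\end{prop}
\begin{pf}
Let $\Pi$ be a linear projection of $\R^L$ onto
$W=\bigcap_{j\notin S}\ker b_j$, a space of dimension $d(S)$. Then $b_j\Pi=0$
for $j\notin S$. For $i\in S$ the linear form $b_i-b_i\Pi$ vanishes on $W$, so
there are real numbers $c_{ij}$ with
$$b_i\Pi=b_i-\sum_{j\notin S}c_{ij}\,b_j.$$
The vector field $X(\xi)=\Pi\xi$ on $\R^{nL}$ has divergence
$n\operatorname{tr}\Pi=n\,d(S)$.

Fix $\uz\in D_0$ and omit it from the notation. The derivative of
$\rho_i(b_i\xi)$ along $X$ is $(b_i\Pi\xi)\cdot(\nabla\rho_i)(b_i\xi)$. It
vanishes for $i\notin S$, and for $i\in S$ it equals
$$(\alpha_i-k_i)\,\rho_i(b_i\xi)-\hat\rho_i(b_i\xi)
-\sum_{j\notin S}c_{ij}\,(b_j\xi)\cdot(\nabla\rho_i)(b_i\xi),$$
where $\hat\rho_i=(\alpha_i-k_i-\eta\cdot\nabla)\rho_i$. The Leibniz rule
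therefore gives
\begin{equation}\label{eq:div}
\operatorname{div}(f_\rho X)=(\Lambda_S-k_S)\,f_\rho-\sum_{i\in S}f_{\rho[i]}
-\sum_{i\in S}\sum_{j\notin S}\sum_{\mu=1}^n c_{ij}\,f_{\rho[i,j,\mu]}.
\end{equation}
Here $\rho[i]$ is obtained from $\rho$ by replacing $\rho_i$ with
$\hat\rho_i$, and $\rho[i,j,\mu]$ by replacing $\rho_i$ with
$\partial_\mu\rho_i$ and $\rho_j$ with $\eta_\mu\rho_j$. By Lemma
\ref{lem:operations} their types are $k+e_i$ and $k+e_i-e_j$. These lie in
$\N_0^I$, so every term of (\ref{eq:div}) is integrable by Lemma
\ref{lem:convergence}.

It remains to check that the left side integrates to zero. Let
$\chi\in C_c^\infty(\R^{nL})$ equal $1$ near the origin. As $X$ is linear,
$$\int\chi(\e\xi)\operatorname{div}(f_\rho X)\,d\xi
=-\int (X\chi)(\e\xi)\,f_\rho\,d\xi .$$
The function $X\chi$ is bounded and vanishes near the origin, so we conclude by
dominated convergence as $\e\to0$.
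\end{pf}

\subsection*{Step 2: An induction on the type}
Fix $N\geq1$. We claim that for every $k\in\N_0^I$ and every $\rho$ of type
$k$:
\begin{quote}
$(*)$\quad there is a finite product $Q$ of factors $\Lambda_T-r$, with
$T\neq\emptyset$ and $r\in\N_0$, such that $Q\,F_\rho$ extends holomorphically
from $D_0$ to $D_N$.
\end{quote}
We argue by induction on the non negative integer
$$w(k)=\sum_{i=1}^I(N+I-k_i)^2.$$
If all the $k_i$ are at least $N$, then $(*)$ holds with $Q=1$ by Lemma
\ref{lem:convergence}.

Otherwise at most $I-1$ of them are at least $N$. Hence one of the $I$ integers
$N,\dots,N+I-1$, say $p$, is different from all the $k_i$. The set
$S=\{i:\ k_i<p\}$ is not empty, and
\begin{equation}\label{eq:gap}
k_i<p<k_j\qquad\text{for all } i\in S,\ j\notin S.
\end{equation}
Proposition \ref{prop:ibp} applies to this set $S$. All the types that it
produces have smaller $w$, since by (\ref{eq:gap})
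\begin{align*}
w(k+e_i)-w(k)&=1-2\,(N+I-k_i)<0,\\
w(k+e_i-e_j)-w(k)&=2-2\,(k_j-k_i)<0.
\end{align*}
Thus $(\Lambda_S-k_S)F_\rho$ is a linear combination of integrals $F_{\rho'}$
that satisfy $(*)$. If $Q'$ is the least common multiple of their polynomials,
then $F_\rho$ satisfies $(*)$ with $Q=(\Lambda_S-k_S)\,Q'$. This proves the
claim.

For $k=0$ and $\rho=\sigma$, the claim extends $F_\sigma$ meromorphically to
$D_N$, with poles on the stated hyperplanes. The domains $D_N$ are connected
and exhaust $\C^I$, so these extensions agree and define one on $\C^I$.
Theorem \ref{thm:main} is proved.\hfill$\square$

\section{Multiplicity of the poles}
The same induction yields more than Theorem \ref{thm:main} asserts.

\begin{prop}\label{prop:simple}
In $(*)$ one can choose $Q$ without repeated factors. Hence $F_\sigma$ has at
most a simple pole along each hyperplane $\Lambda_S=r$.
\end{prop}
\begin{pf}
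Let $m_s(k)$ be the sum of the $s$ smallest entries of $k$. We add to $(*)$ the
requirements that $Q$ have no repeated factor, and that it contain
$\Lambda_T-r$ only if $r\geq m_{|T|}(k)$. They hold for $Q=1$.

Let $k'$ be one of the types produced in the inductive step. Then
$m_s(k')\geq m_s(k)$ for all $s$. Indeed, $k'_T<k_T$ can only happen if
$k'=k+e_i-e_j$ with $j\in T$ and $i\notin T$. In that case (\ref{eq:gap}) gives
$k'_T>k_{T'}$, where $T'$ is $T$ with $j$ replaced by $i$. Moreover, the
entries of $k'$ are at most $p$ on $S$ and at least $p$ outside $S$, so that
$m_{|S|}(k')=k_S+1$, whereas $m_{|S|}(k)=k_S$. Consequently $Q'$ does not
contain the factor $\Lambda_S-k_S$, and $Q=(\Lambda_S-k_S)\,Q'$ meets both
requirements.
\end{pf}

\begin{cor}
The function $F_\sigma(\uz)\prod_{S\neq\emptyset}\big(\sum_{i\in S}z_i\big)$ is
holomorphic near $\uz=0$. The function $z\mapsto F_\sigma(z,\dots,z)$ extends
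meromorphically to $\C$, with poles among the points
$\big(\sum_{i\in S}a_i+n\,d(S)-r\big)/(q\,|S|)$, $r\in\N_0$.
\end{cor}
\begin{pf}
A factor $\Lambda_S-r$ that vanishes at $0$ equals $-q\sum_{i\in S}z_i$, and no
such factor vanishes identically on the diagonal.
\end{pf}

In particular, the germ of $F_\sigma$ at $0$ belongs to the algebra on which
the generalised evaluators of \cite[Section 8.1]{P} act, whether or not the
symbols are radial.

\section*{Appendix: Two variants of the hypotheses}
The proofs in \cite{P} treat the families as symbols on $\R^n$ with estimates
that are locally uniform in $z$, as we did. Read literally, however, the
hypotheses of \cite{P} differ from Definition \ref{def:family} in two respects.
Neither affects the result.

\medskip\noindent{\bf Smoothness at the origin.}
In \cite{P} the families have the form $\tau(z)(|\eta|)$, where $\tau(z)$ is a
holomorphic family on $\R_+$. Such a function may fail to be smooth at
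$\eta=0$. By means of a cut-off, it is the sum of an element of $\Hh(\alpha)$
and a continuous function $\kappa(z)(\eta)$ that is holomorphic in $z$ and
vanishes for $|\eta|\geq1$. Let us enlarge every space $\Hh(\alpha)$ by all
such functions $\kappa$.

The bound (\ref{eq:bound}), the first assertion of Lemma \ref{lem:operations}
and Lemma \ref{lem:convergence} remain true. So does Proposition
\ref{prop:ibp}, provided that the $\rho_i$ with $i\in S$ are smooth: the
integrated identity (\ref{eq:div}) contains no derivative of the other factors,
so we may mollify their parts $\kappa$ and pass to the limit. In Step 2, once
$S$ is chosen, we split each $\rho_i$ with $i\in S$ into its smooth part and
its part $\kappa_i$, and expand the product. A term containing some $\kappa_i$
is also of type $k+e_i$, so the induction hypothesis covers it. The remaining
term is treated as before.

\medskip\noindent{\bf Remainders described by their kernels.}
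In \cite[Section 2.1]{P} each $\sigma(z)$ is a classical symbol and the $h_m$
are holomorphic in $z$, but the condition on the remainders is phrased
differently. With a cut-off $\psi$ that vanishes near $0$ and equals $1$ for
$|\eta|\geq1$, let $u_M(z)$ be the Fourier transform of
$R_M(z)=\sigma(z)-\sum_{m<M}\psi\,h_m(z)$. The requirement, locally in $z$ and
for large $M$, is that $u_M$ be holomorphic with values in $C^{K(M)}$, where
$K(M)\to\infty$. We give $C^K$ its uniform norm. This requirement then implies
(\ref{eq:symbol}), as follows.

For fixed $z$, the function $u_M(z)$ and its derivatives decay rapidly at
infinity, since $R_M(z)$ is a symbol. If $|\beta|\leq K(M)$ and
$|x_\nu|\to\infty$, the subharmonic functions
$z\mapsto\log|\partial^\beta u_M(z)(x_\nu)|/\log|x_\nu|$ are therefore locally
uniformly bounded above and tend pointwise to $-\infty$. By Hartogs' lemma
\cite[Theorem 1.6.13]{Ho}, any such sequence tends to $-\infty$ locally
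uniformly. So the decay is locally uniform in $z$. By Fourier inversion, $R_M$
is smooth and holomorphic in $z$, and each of its $\eta$-derivatives is
$O(\langle\eta\rangle^{-K(M)})$ locally uniformly in $z$. Since $M$ can be
taken arbitrarily large, (\ref{eq:symbol}) follows.

\end{document}
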